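\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bo}{\boldsymbol{\omega}}

\title{Overfitting of Empirical Wasserstein Barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

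\begin{document}
\maketitle

\begin{abstract}
The Wasserstein barycenter of $n$ independent random measures is a consistent estimator of the barycenter of their law. We prove that the sample size it requires is superpolynomial in the dimension. For every $k$ there is $\varepsilon>0$ such that, in every large dimension $d$, some population of smooth densities on the unit ball has an empirical barycenter that misses the minimum of the Fr\'echet functional by $\varepsilon$, with high probability, for each $n$ between $d$ and $\exp((\log d)^k)$. For another estimator, a number of observations nearly linear in $d$ is always enough.
\end{abstract}

\section*{Introduction}

When the observations are probability measures, a standard way to average them is the barycenter of Agueh and Carlier~\cite{AC}, which is their Fr\'echet mean for the Wasserstein distance. If the observations $\mu_1,\dots,\mu_n$ are drawn independently from a population $\PP$, the target is a minimizer of
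\[
F_\PP(\nu)=\int W_2^2(\nu,\mu)\,d\PP(\mu),
\]
and one estimates it by a minimizer $\hat\mu_n$ of $\frac1n\sum_j W_2^2(\nu,\mu_j)$. Le Gouic and Loubes~\cite{LGL} proved that these minimizers exist and that the procedure is consistent. Their theorem leaves open how many observations are needed.\vskip .1in

For arbitrary populations on a ball of $\RR^d$, Ahidar-Coutrix, Le Gouic and Paris~\cite{ALP} bounded $F_\PP(\hat\mu_n)-\min F_\PP$ by a multiple of $n^{-1/d'}$ for any $d'>d\geq2$. This asks for a sample of size exponential in $d$. In~\cite[Section 2.4]{ALP} they suggested that such rates may come from the method of proof, and that restrictions on the complexity of the space may be unnecessary for barycenters.

Several results point in that direction. The rate is parametric on the real line~\cite{BGKL} and for Gaussian measures~\cite{KSS}. Le Gouic, Paris, Rigollet and Stromme~\cite{LPRS} obtained a parametric bound free of $d$ when the optimal maps from the barycenter are bi-Lipschitz with close constants. Carlier, Delalande and M\'erigot~\cite{CDM} obtained the rate $n^{-1/30}$ in $W_2$, in every dimension, under conditions on the densities and their supports. Moreover, the minimization of $F_\PP$ is a stochastic convex problem, which mirror descent solves from a number of observations nearly linear in $d$ (see Dvinskikh~\cite{Dv} and Proposition~\ref{prop:md}). It is thus natural to expect that polynomially many observations suffice for $\hat\mu_n$ as well. We know of no earlier lower bound that excludes this.\vskip .1in

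We show that they do not suffice. At a fixed accuracy, the empirical barycenter may need more than $\exp((\log d)^k)$ observations, where $k$ is as large as we please. This happens in the standard setting of the quadratic cost on $\RR^d$, with no constraint on the support of the barycenter, and for measures with smooth positive densities, so that all barycenters are unique. We do not obtain an exponential lower bound; Section~\ref{s:appli} discusses the remaining gap.\vskip .1in

Empirical minimizers are known to overfit in stochastic convex optimization, by the work of Shalev-Shwartz, Shamir, Srebro and Sridharan~\cite{SSSS} and of Feldman~\cite{Fe}. These examples rely on losses designed for the purpose, whereas here the loss has to be a transport cost. We reduce the question to one about the marginals of a measure on a discrete cube, and we solve the latter with tools from coding theory and cryptography.

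The main ingredient is the set systems of Grolmusz~\cite{Gr}, used as in the matching vector codes of Yekhanin~\cite{Ye} and Efremenko~\cite{Ef}. Dvir and Gopi~\cite{DG} applied these codes to private information retrieval, and Liu, Vaikuntanathan and Wee~\cite{LVW} to the conditional disclosure of secrets, a problem close to our Theorem~\ref{th:marg}. Turning an entropy gap into a gap in distance by hashing is a classical device~\cite{ILL,GSV}. The passage from approximate to exact marginals is in the spirit of~\cite{AGM}. The idea of letting the parameter record the training sample appears, for other losses, in~\cite{SSK,BL}.\vskip .1in

Section~\ref{s:def} contains the definitions and the main theorem. The two constructions behind it are stated in Section~\ref{s:marg}, and Section~\ref{s:appli} draws the statistical consequences. Complete proofs are given in Section~\ref{s:proofs}, and the auxiliary results they use are collected in Section~\ref{s:lemma}.

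\section{Empirical barycenter in Wasserstein space}\label{s:def}

We write $[D]=\{1,\dots,D\}$ and denote by $B$ the closed Euclidean unit ball of $\RR^d$. The space $\mathcal W_2(B)$ is the set of probability measures on $B$, with the distance
\[
W_2(\nu,\mu)=\min\left\{\big(\EE|X-Y|^2\big)^{1/2}\;;\;X\sim\nu,\ Y\sim\mu\right\}.
\]
A \emph{population} is a probability measure $\PP$ on $\mathcal W_2(B)$.

\begin{definition}[Definition (Barycenter and excess risk)]
A \emph{barycenter} of $\PP$ is a minimizer of $F_\PP$. The \emph{excess risk} of a measure $\nu$ is
\[
\mathcal E_\PP(\nu)=F_\PP(\nu)-\min F_\PP .
\]
\end{definition}

It makes no difference whether the minimum is taken over measures on $B$ or on $\RR^d$, since projecting $\nu$ onto $B$ does not increase $F_\PP$. We use the same notation for populations on other balls.

\begin{definition}[Definition (Empirical barycenter)]
Given independent $\mu_1,\dots,\mu_n$ with law $\PP$, an \emph{empirical barycenter} $\hat\mu_n$ is a barycenter of $\frac1n\sum_{j=1}^n\delta_{\mu_j}$.
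\end{definition}

For a fixed population, \cite[Theorem 3]{LGL} implies that $\mathcal E_\PP(\hat\mu_n)\to0$ almost surely. Our main result shows how late this convergence may begin.

\begin{theorem}[Overfitting of the empirical barycenter]\label{th:main}
For every integer $k\geq2$ there are $\varepsilon>0$ and $d_0$ with the following property. For every $d\geq d_0$ there is a population $\PP$, supported on finitely many measures with smooth positive densities on $B$, such that for each $n$ with
\[
d\leq n\leq \exp\big((\log d)^k\big),
\]
the unique empirical barycenter satisfies
\[
\mathcal E_\PP(\hat\mu_n)\geq\varepsilon
\]
with probability at least $1-e^{-\sqrt d}$.
\end{theorem}

Since $F_\PP$ is $4$-Lipschitz on $\mathcal W_2(B)$, on the same event $\hat\mu_n$ is at distance at least $\varepsilon/4$ from the barycenter of $\PP$.

\begin{proof}[Sketch of proof]
The argument has three parts.
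\begin{itemize}
\item We start from a measure $\lambda$ on the vertices of a cube, and take as observations its projections on coordinate subspaces. Any measure that has the same projections as $\lambda$ on the observed subspaces yields an empirical barycenter. Theorem~\ref{th:marg} provides such a measure whose projections on all the unobserved subspaces are wrong, and Proposition~\ref{prop:risk} shows that its excess risk is large.
\item This bad barycenter is only one among many. Proposition~\ref{prop:sel} perturbs the population, independently of the sample, so that every empirical barycenter is close to the bad one.
\item The consistency theorem of~\cite{LGL} allows us to replace the measures by smooth ones.
\end{itemize}
\end{proof}

\section{Prescribed marginals and selection of a barycenter}\label{s:marg}

For probability measures $\lambda,\lambda'$ on $\{-1,1\}^D$ and $A\subset[D]$, set
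\[
d_A(\lambda',\lambda)=\min\left\{\EE\,\#\{a\in A\;;\;\sigma_a\neq\sigma'_a\}\;;\;\sigma'\sim\lambda',\ \sigma\sim\lambda\right\}.
\]
This quantity vanishes if and only if the two measures have the same marginal on $A$. A measure is \emph{symmetric} if it is invariant under $\sigma\mapsto-\sigma$.

\begin{theorem}[Prescribed marginals]\label{th:marg}
For every integer $k\geq 1$ there is $c>0$ such that, for every large integer $h$, there exist integers
\[
D\leq h^5/c,\qquad M\geq\exp\left(c\,\frac{(\log h)^{k+1}}{(\log\log h)^{k}}\right),
\]
subsets $A_1,\dots,A_M$ of $[D]$, and symmetric probability measures $\lambda$ and $(\lambda_S)_{S\subset[M]}$ on $\{-1,1\}^D$, with rational weights, such that for all $S\subset[M]$,
\[
d_{A_i}(\lambda_S,\lambda)=0\quad\text{if }i\in S,\qquad d_{A_i}(\lambda_S,\lambda)\geq cD\quad\text{if }i\notin S.
\]
\end{theorem}

\begin{proof}[Sketch of proof]
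\leavevmode
\begin{itemize}
\item A matching vector code gives a finite set with $M$ partitions into lines, and for each $S$ a binary function on this set. Given the line of the $i$-th partition, the function has more entropy when $i\in S$ than when $i\notin S$.
\item We take many independent copies and hash the values of the function to a string whose length lies between the two entropies. Given the lines, the string is nearly uniform when $i\in S$, and far from uniform otherwise.
\item An inclusion--exclusion correction makes it exactly uniform for $i\in S$. A short list of binary features then turns the partitions into coordinate projections.
\end{itemize}
\end{proof}

For the rest of this section, fix the objects given by Theorem~\ref{th:marg}. Let $\rho^0_i$ be the law of $D^{-1/2}(\sigma_a\one_{a\in A_i})_{a\in[D]}$ with $\sigma\sim\lambda$, and put
\[
\PP^0=\frac12\,\delta_{\delta_0}+\frac1{2M}\sum_{i=1}^M\delta_{\rho^0_i}.
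\]
For $\pi\in[0,1]^D$ and $S\subset[M]$, let $\nu_{\pi,S}$ be the law of $D^{-1/2}(\pi_a\sigma_a)_{a\in[D]}$ with $\sigma\sim\lambda_S$.

\begin{proposition}\label{prop:risk}
If $|S|\leq M/2$, then $\mathcal E_{\PP^0}(\nu_{\pi,S})\geq c^2/32$ for every $\pi\in[0,1]^D$.
\end{proposition}

In the next statement, $\RR^D$ is identified with the first factor of $\RR^D\times\RR\times\RR^D$. Given $N$, a family of integers $n_1,\dots,n_M\geq0$ and $n'_0,\dots,n'_D\geq1$ is called \emph{admissible} if its total $n$ is at most $N$. For such a family we write
\[
S=\{i\;;\;n_i>0\},\qquad \hat p_a=\frac1n\sum_{i\,:\,a\in A_i}n_i .
\]

\begin{proposition}[Selection]\label{prop:sel}
Let $N>D$ and $\zeta>0$. There are finitely supported probability measures $\rho_1,\dots,\rho_M$ and $\kappa_0,\dots,\kappa_D$ on the ball of radius $2$ of $\RR^{2D+1}$, with
\[
W_2(\rho_i,\rho_i^0)\leq\zeta,\qquad W_2(\kappa_a,\delta_0)\leq\zeta,
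\]
such that, for every admissible family, every barycenter $\hat\mu$ of
\begin{equation}\label{eq:emp}
\frac1n\sum_{i=1}^Mn_i\,\delta_{\rho_i}+\frac1n\sum_{a=0}^Dn'_a\,\delta_{\kappa_a}
\end{equation}
satisfies $W_2(\hat\mu,\nu_{\hat p,S})\leq\zeta$.
\end{proposition}

The construction uses the fact that optimal transport on the line sorts. A small amount of mass, whose position depends on the sample, shifts the ranks of all the remaining mass. The parities of these ranks spell out $\lambda_S$.

\section{Statistical applications}\label{s:appli}

\subsection*{Two estimators of the barycenter}

The failure in Theorem~\ref{th:main} belongs to the estimator and not to the problem. The following bound is the standard one for stochastic mirror descent, which is applied to barycenters in~\cite{Dv}. We include its proof for comparison.

\begin{proposition}\label{prop:md}
For all $d$ and $n$ there is an estimator $\tilde\mu_n$ such that, for every population on $\mathcal W_2(B)$,
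\[
\EE\,\mathcal E_\PP(\tilde\mu_n)\leq7\sqrt{\frac{d\log(3n)}n}.
\]
\end{proposition}

Nothing of this kind holds for the empirical barycenter, whatever the exponent of $n$.

\begin{corollary}
There are no constants $C,\alpha,\beta>0$ such that
\[
\EE\,\mathcal E_\PP(\hat\mu_n)\leq C\exp\big((\log d)^\alpha\big)\,n^{-\beta}
\]
for all $d$, all $n$ and all populations of smooth positive densities on $B$. In particular, no bound of the form $Cd^\alpha n^{-\beta}$ holds.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} with $k>\alpha$ and $n=\lfloor\exp((\log d)^k)\rfloor$, and let $d\to\infty$.
\end{proof}

\subsection*{Consequences and limits of the results}

Barycenters are used to recover a template from randomly deformed copies of it~\cite{BLL}. The population $\PP^0$ is a model of this type. Let $p_a=\frac1{2M}\#\{i;a\in A_i\}$, discard the coordinates with $p_a=0$, and let $\mu$ be the law of $D^{-1/2}(p_a\sigma_a)_a$ with $\sigma\sim\lambda$. Then $\rho_i^0$ is the image of $\mu$ by the diagonal matrix $(\one_{a\in A_i}/p_a)_a$, and $\delta_0$ is its image by the zero matrix. These deformations are gradients of convex functions, and their mean is the identity.

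For any sample from $\PP^0$ of size at most $M/2$, the measure $\nu_{\hat p,S}$ is an empirical barycenter. Indeed, it comes from a coupling in which the observed measures agree on their common coordinates, and such a coupling is optimal in Lemma~\ref{lem:known}(i) by the Cauchy--Schwarz inequality. By Proposition~\ref{prop:risk}, its excess risk is at least $c^2/32$. Hence the strong convexity assumed in~\cite{LPRS} cannot simply be dropped, even for commuting linear deformations.\vskip .1in

Theorem~\ref{th:main} concerns the dependence on $d$. It says nothing about the exponent of $n$ in a fixed dimension. The densities we construct are very irregular, and we claim no variance inequality with a constant independent of $d$. There is therefore no conflict with the positive results quoted in the introduction.\vskip .1in

The true sample complexity of $\hat\mu_n$ lies between our bound and the exponential bound of~\cite{ALP}. Our proof works for $n$ up to half the size of any matching vector family in $\ZZ_m^h$, as in Lemma~\ref{lem:grol}, with $m$ a fixed even integer and $h=\lfloor d^{1/12}\rfloor$. If $\exp(d^{o(1)})$ observations were enough for $\hat\mu_n$ at each fixed accuracy, these families would therefore have size $\exp(h^{o(1)})$. The upper bounds on their size that we know of are nearly exponential in $h$~\cite{BDL}.

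\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{th:marg}]
Let $m$ be the product of the first $k+1$ primes, so that $m$ is even. Fix a prime $q\equiv1\pmod m$ and an element $\gamma\in\FF_q$ of multiplicative order $m$. Let $u_i,v_i\in\ZZ_m^h$, $i\in[M]$, be given by Lemma~\ref{lem:grol}. The $u_i$ are distinct, so $M\leq m^h$.

All constants below depend only on $k$, and all estimates as $h\to\infty$ are uniform in $S$. Entropies $H$ are measured in bits, and $H_2$ is the binary entropy function. Fix $S\subset[M]$.

\medskip\noindent\emph{1. An entropy gap.}
Set
\[
G=\ZZ_m^h\times\ZZ_m,\qquad \mathcal B=\Big\{\beta:\ZZ_m\to\FF_q\;;\;\sum_s\beta(s)=0\Big\},\qquad\Omega=G\times\mathcal B .
\]
The group $G$ acts on $\Omega$ by translation of the first factor. Put $\bar u_i=(u_i,1)\in G$. The \emph{$i$-line} through $\omega\in\Omega$ is $L_i(\omega)=\{\omega+t\bar u_i;\,t\in\ZZ_m\}$, and it has $m$ points. For $\omega=(x,s,\beta)$ define
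\[
\chi(\omega)=\beta(s)+\sum_{j\in S}\gamma^{\langle x,v_j\rangle}\in\FF_q,\qquad b(\omega)=\one_{\chi(\omega)=0}.
\]
Since $\sum_{t\in\ZZ_m}\gamma^{te}=0$ for $e\neq0$ in $\ZZ_m$,
\begin{equation}\label{eq:sum}
\sum_{t\in\ZZ_m}\chi(\omega+t\bar u_i)=m\,\gamma^{\langle x,v_i\rangle}\one_{i\in S}.
\end{equation}
The right-hand side is nonzero exactly when $i\in S$. For fixed $(x,s)$ and uniform $\beta$, the vector $(\chi(\omega+t\bar u_i))_t$ is uniform on the affine hyperplane of $\FF_q^m$ defined by~\eqref{eq:sum}.

Let $z(L)$ be the number of points of a line $L$ at which $b=1$. If $\omega$ is uniform, then given $L_i(\omega)$ the bit $b(\omega)$ is Bernoulli with parameter $z(L_i(\omega))/m$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:gap}
\EE\,H_2\big(z(L_i(\omega))/m\big)=\begin{cases}\eta_1&\text{if }i\in S,\\ \eta_0&\text{if }i\notin S,\end{cases}
\end{equation}
where $\eta_0<\eta_1\leq1$ depend only on $m$ and $q$. Set $\eta=(\eta_1-\eta_0)/4$.

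\medskip\noindent\emph{2. Hashing.}
Let $T=h^3$ and $J=\lceil(\eta_0+\eta)T\rceil\leq T$. Equip
\[
\mathcal X=\Omega^T\times\{0,1\}^J
\]
with the uniform probability measure. For $(\bo,y)\in\mathcal X$, write $\mathbf b(\bo)=(b(\omega_t))_{t\leq T}$ and
\[
V_i(\bo,y)=\big(L_i(\omega_1),\dots,L_i(\omega_T),y\big).
\]
Let $\Pi_i$ be the conditional expectation given $V_i$. It averages a function over the orbits of $\langle\bar u_i\rangle^T$. Neither $\mathcal X$ nor the maps $V_i$ depend on $S$.

Let $P_i(\bo)$ be the proportion of the orbit $\prod_tL_i(\omega_t)$ on which $\mathbf b$ equals $\mathbf b(\bo)$. Call $\bo$ \emph{good} if
\[
P_i(\bo)\leq2^{-(\eta_1-\eta)T}\quad\text{for all }i\in S.
\]
For uniform $\bo$ and $i\in S$, the variable $-\log_2P_i(\bo)$ is a sum of $T$ independent variables with values in $[0,\log_2m]$. Their mean is $\eta_1$ by~\eqref{eq:gap}. Hoeffding's inequality gives
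\begin{equation}\label{eq:bad}
\Pr(\bo\text{ is not good})\leq M\exp\big(-2\eta^2T/(\log_2m)^2\big)=o(1).
\end{equation}

For a map $\phi:\{0,1\}^T\to\{0,1\}^J$, set
\[
g_0(\bo,y)=2^J\one_{\phi(\mathbf b(\bo))=y},\qquad f(\bo,y)=\big(g_0(\bo,y)-1\big)\one_{\bo\text{ good}}.
\]
We claim that $\phi$ can be chosen so that
\begin{equation}\label{eq:sup}
\|\Pi_if\|_\infty\leq2^{-\eta T/2}\qquad\text{for all }i\in S .
\end{equation}

Choose $\phi$ uniformly at random, and fix $i\in S$ and $(\bo,y)$. For $\mathbf a\in\{0,1\}^T$, let $w_{\mathbf a}$ be the proportion of the orbit $\prod_tL_i(\omega_t)$ made of good points at which $\mathbf b=\mathbf a$. These numbers do not depend on $\phi$. Their sum is at most $1$, and each is at most $2^{-(\eta_1-\eta)T}$ by the definition of a good point. Now
\[
\Pi_if(\bo,y)=\sum_{\mathbf a}w_{\mathbf a}\big(2^J\one_{\phi(\mathbf a)=y}-1\big)
\]
is a sum of independent centered variables. Each of them, as well as the total variance, is bounded by $2^J\max_{\mathbf a}w_{\mathbf a}\leq2^{1-2\eta T}$. By Bernstein's inequality, the sum exceeds $2^{-\eta T/2}$ in absolute value with probability at most $2\exp(-2^{\eta T}/6)$. There are only $M|\mathcal X|=\exp(O(h^4))$ choices of $i$ and $(\bo,y)$, so the claim follows for large $h$. We fix such a map $\phi$.

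\medskip\noindent\emph{3. Exact marginals for $i\in S$.}
The projections $\Pi_i$ commute. Put $f'=\prod_{i\in S}(I-\Pi_i)f$, so that $\Pi_if'=0$ for all $i\in S$. By telescoping,
\[
f-f'=\sum_{i\in S}\Big(\prod_{j\in S,\ j<i}(I-\Pi_j)\Big)\Pi_if .
\]
Lemma~\ref{lem:avg} and~\eqref{eq:sup} give, for large $h$,
\[
\|f-f'\|_\infty\leq M(M+1)^{\log_2|G|}\,2^{-\eta T/2}\leq\frac1h,
\]
because $M(M+1)^{\log_2|G|}=\exp(O(h^2))$ and $T=h^3$.

The function $f$ has mean zero and $f\geq-1$. Hence $f'$ has mean zero and $f'\geq-1-1/h$. Therefore
\[
g_S=1+\frac h{h+1}\,f'
\]
is a probability density on $\mathcal X$, with rational values. For $i\in S$ we have $\Pi_ig_S=1$. This means that $V_i$ has the same law under $g_S$ as under the uniform measure. Finally, $\|f\|_{L^1}\leq2$ and~\eqref{eq:bad} give
\begin{equation}\label{eq:tv}
\|g_S-g_0\|_{L^1}\leq\frac3h+2\Pr(\bo\text{ is not good})=o(1).
\end{equation}

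\medskip\noindent\emph{4. Distant marginals for $i\notin S$.}
Fix $i\notin S$. For two points $(\bo,y)$ and $(\bo',y')$ of $\mathcal X$, write $L_t=L_i(\omega_t)$, $L'_t=L_i(\omega'_t)$ and
\[
\Delta=\#\{t\;;\;L_t\neq L'_t\}+\#\{j\;;\;y_j\neq y'_j\}\leq2T .
\]
Choose $\epsilon\in(0,1/2)$ such that $2H_2(\epsilon)+\epsilon\log_2m<\eta$. Suppose that $(\bo,y)$ has density $g_0$, that $(\bo',y')$ is uniform, and that they are coupled with $\EE\Delta\leq\epsilon T$.

The string $y'$ is uniform and independent of $L'=(L'_t)_t$, while $y=\phi(\mathbf b(\bo))$. Thus
\begin{align*}
J=H(y'\mid L')&\leq H(y'\mid y)+H(\mathbf b(\bo)\mid L')\\
&\leq H(y'\mid y)+\sum_{t=1}^T\Big[H\big(b(\omega_t)\mid z(L_t)\big)+H\big(z(L_t)\mid z(L'_t)\big)\Big].
\end{align*}
Under $g_0$ the point $\bo$ is uniform, so $H(b(\omega_t)\mid z(L_t))=\eta_0$ by~\eqref{eq:gap}. The function $z$ takes at most $m+1$ values. Fano's inequality, the concavity of $H_2$ and $J\leq T$ then yield
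\[
H(y'\mid y)\leq TH_2(\epsilon),\qquad\sum_tH\big(z(L_t)\mid z(L'_t)\big)\leq T\big(H_2(\epsilon)+\epsilon\log_2m\big).
\]
It follows that $J<(\eta_0+\eta)T$, which contradicts the definition of $J$. So every coupling of $g_0$ with the uniform measure has $\EE\Delta>\epsilon T$. By~\eqref{eq:tv}, for large $h$, every coupling of $g_S$ with the uniform measure satisfies
\begin{equation}\label{eq:far}
\EE\Delta\geq\epsilon T/2 .
\end{equation}

\medskip\noindent\emph{5. Embedding in the cube.}
Let $i\in[M]$ and $x\in G\setminus\langle\bar u_i\rangle$. A uniform $w\in G$ satisfies
\begin{equation}\label{eq:w}
\langle w,\bar u_i\rangle=0\quad\text{and}\quad\langle w,x\rangle\neq0
\end{equation}
with probability at least $1/(2m)$. To see this, subtract a multiple of $\bar u_i$ from $x$ so that its last coordinate vanishes. The second condition then involves only the first $h$ coordinates of $w$, and has probability at least $1/2$. Given these coordinates, the first condition has probability $1/m$.

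There are $\exp(O(h))$ pairs $(i,x)$. By Hoeffding's inequality, for large $h$ there is therefore a list $\mathcal L$ of $h^2$ elements of $G$ such that, for every such pair, at least $h^2/(4m)$ entries of $\mathcal L$ satisfy~\eqref{eq:w}.

Write $\omega_t=(x_t,\beta_t)\in G\times\mathcal B$. Define $\Phi:\mathcal X\to\{-1,1\}^D$ by listing the following coordinates.
\begin{itemize}
\item For each $t\leq T$, each entry $w$ of $\mathcal L$ and each $(e,\beta)\in\ZZ_m\times\mathcal B$, one coordinate, equal to $1$ if $(\langle w,x_t\rangle,\beta_t)=(e,\beta)$ and to $-1$ otherwise.
\item For each $j\leq J$, $h^2$ copies of $(-1)^{y_j}$.
\item $Th^2$ copies of the constant $1$.
\end{itemize}
Thus $D\leq(m|\mathcal B|+2)h^5$. Let $A_i$ consist of the coordinates of the first kind with $\langle w,\bar u_i\rangle=0$, together with all those of the other two kinds. Let $\lambda_S$ be the law of $\varsigma\Phi(X)$, where $X$ has density $g_S$ and $\varsigma$ is an independent uniform sign. Define $\lambda$ in the same way with $X$ uniform. These measures are symmetric and have rational weights.

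The restriction of $\Phi$ to $A_i$ is a function of $V_i$. By Step 3, $d_{A_i}(\lambda_S,\lambda)=0$ for $i\in S$.

Now let $i\notin S$, and compare $\varsigma\Phi(X)$ with $\varsigma'\Phi(X')$ on $A_i$. Suppose first that $\varsigma=\varsigma'$. Each $j$ with $y_j\neq y'_j$ produces $h^2$ disagreements. If $L_t\neq L'_t$, then $\beta_t\neq\beta'_t$ or $x_t-x'_t\notin\langle\bar u_i\rangle$, and in both cases the choice of $\mathcal L$ produces at least $h^2/(4m)$ disagreements. If instead $\varsigma\neq\varsigma'$, the constant coordinates produce $Th^2\geq h^2\Delta/2$ disagreements. So there are always at least $h^2\Delta/(4m)$ of them.

Every coupling of $\lambda_S$ and $\lambda$ lifts to a coupling of $(\varsigma,X)$ and $(\varsigma',X')$. Hence~\eqref{eq:far} gives
\[
d_{A_i}(\lambda_S,\lambda)\geq\frac{\epsilon h^5}{8m}\geq\frac{\epsilon}{8m(m|\mathcal B|+2)}\,D .
\]
The theorem follows by taking $c$ small enough.
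\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:risk}]
Let $p_a=\frac1{2M}\#\{i;a\in A_i\}$. Every coupling of $\nu_{\pi,S}$ and $\rho_i^0$ comes from a coupling of $\sigma'\sim\lambda_S$ and $\sigma\sim\lambda$, and its cost is
\[
\frac1D\sum_{a\notin A_i}\pi_a^2+\frac1D\sum_{a\in A_i}\Big[(1-\pi_a)^2+4\pi_a\Pr(\sigma_a\neq\sigma'_a)\Big].
\]
Let $R_i$ be the minimum of $\sum_{a\in A_i}\pi_a\Pr(\sigma_a\neq\sigma'_a)$ over these couplings. Then
\[
F_{\PP^0}(\nu_{\pi,S})=\frac1D\sum_a\big(\pi_a^2-2\pi_ap_a+p_a\big)+\frac2{DM}\sum_iR_i .
\]
The same computation with $p$ and $\lambda$ in place of $\pi$ and $\lambda_S$ shows that $\min F_{\PP^0}\leq\frac1D\sum_a(p_a-p_a^2)$. Defining $s\geq0$ by $s^2=\frac1D\sum_a(\pi_a-p_a)^2$, we obtain
\[
\mathcal E_{\PP^0}(\nu_{\pi,S})\geq s^2+\frac2{DM}\sum_{i\notin S}R_i .
\]

Let $t>0$. For $i\notin S$, Theorem~\ref{th:marg} gives $R_i\geq t\,(cD-\#\{a\in A_i;\pi_a<t\})$. Moreover,
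\[
\sum_{i=1}^M\#\{a\in A_i\;;\;\pi_a<t\}=2M\sum_{a\,:\,\pi_a<t}p_a\leq2MD\,(t+s).
\]
At least $M/2$ indices lie outside $S$, so
\[
\mathcal E_{\PP^0}(\nu_{\pi,S})\geq s^2+tc-4t(t+s)\geq tc-8t^2 .
\]
Take $t=c/16$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sel}]
\leavevmode

\noindent\emph{1. Encoding the sample.}
Choose positive numbers $\alpha_1,\dots,\alpha_M$ that are linearly independent over $\mathbb Q$. As the admissible family varies, the number
\[
\xi=\frac1{n'_0}\sum_{i=1}^Mn_i\alpha_i
\]
takes finitely many values $0\leq\xi_1<\dots<\xi_K$. Each value $\xi_l$ determines the set $S$, which we denote by $S_l$. After multiplying the $\alpha_i$ by a constant, we may assume that consecutive values differ by at least $2$.

The measures $\lambda_{S_l}$ are symmetric and have rational weights. Hence there are an integer $Q$ and vectors $\sigma^{l,j}\in\{-1,1\}^D$, $j\in[Q]$, such that $\lambda_{S_l}$ is the law of $\pm\sigma^{l,j}$, with $j$ and the sign uniform and independent. Define $e_{a,j,l}\in\{0,1\}$ recursively by
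\begin{equation}\label{eq:parity}
(-1)^{e_{a,j,1}+\dots+e_{a,j,l}}=\sigma^{l,j}_a .
\end{equation}

\medskip\noindent\emph{2. The measures.}
Let $L$ be a large integer. We use two disjoint sets of labels: the \emph{main} labels $(j,s)$ with $j\in[Q]$ and $s\in[2L]$, and the \emph{auxiliary} labels $[j,l]$ with $j\in[Q]$ and $l\in[K]$. There are $R=Q(2L+K)$ labels, of which a proportion $\tau=K/(2L+K)$ are auxiliary. Let $\iota$ vanish on the main labels and take distinct positive values on the auxiliary ones.

With $\Lambda=2\xi_K+3$, associate with each label $\ell$ a vector $z(\ell)\in\RR^D$ by
\[
z_a(j,s)=j\Lambda+\frac s{2L+1},\qquad
z_a[j,l]=\begin{cases}j\Lambda+\xi_l-1&\text{if }e_{a,j,l}=1,\\ j\Lambda+1&\text{if }e_{a,j,l}=0.\end{cases}
\]
Let $\delta>0$, and let $(\mathbf e_a)$ be the canonical basis of $\RR^D$. We define the following measures on $\RR^D\times\RR\times\RR^D$.
\begin{itemize}
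\item $\kappa_0$ is the law of $\big(0,\ \delta\iota(\ell),\ \delta^2z(\ell)\big)$, where $\ell$ is a uniform label. This point determines $\ell$.
\item For $a\in[D]$, $\kappa_a$ is the law of $\big(\delta^5(-1)^{r_a}\mathbf e_a,\ 0,\ \delta^2r_a\mathbf e_a\big)$, where $r_a$ is uniform on $[R]$.
\item $\rho_i$ is the sum of $(1-\tau)\rho_i^0$ and of a mass $1/R$, for each auxiliary label $[j,l]$, at the point
\[
\big(0,\ \delta\iota[j,l],\ -\delta^2\alpha_i(e_{a,j,l})_{a\in[D]}\big).
\]
\end{itemize}
We write $(U_i,\delta\iota_i,\delta^2z_i)$ for a point with law $\rho_i$.

Fix $L$ so that $\sqrt\tau\leq\zeta/2$. For small $\delta$, all these measures are supported in the ball of radius $2$, and they lie within distance $\zeta$ of $\delta_0$ or $\rho_i^0$, as required.

\medskip\noindent\emph{3. The optimal couplings.}
Fix an admissible family, with $\xi=\xi_{l_0}$ and $S=S_{l_0}$. By Lemma~\ref{lem:known}(i), a barycenter of~\eqref{eq:emp} is the law of the weighted mean of a coupling of $\kappa_0,\dots,\kappa_D$ and $(\rho_i)_{i\in S}$ that maximizes the second moment of this mean.

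The joint laws of $\ell$, $(r_a)_a$ and $(U_i,\iota_i,z_i)_{i\in S}$ form a polytope that does not depend on $\delta$. Up to an additive constant and a factor $n^2$, the second moment equals $C_0+\delta^2C_1+\delta^4C_2+\delta^5C_3$, where
\begin{align*}
C_0&=\EE\Big|\sum_in_iU_i\Big|^2, &
C_2&=\sum_{a=1}^D\EE\Big(n'_0z_a(\ell)+\sum_in_iz_{i,a}+n'_ar_a\Big)^2,\\
C_1&=\EE\Big(n'_0\iota(\ell)+\sum_in_i\iota_i\Big)^2, &
C_3&=2\sum_{a=1}^D\sum_in'_an_i\,\EE\big[(-1)^{r_a}U_{i,a}\big].
\end{align*}
By Lemma~\ref{lem:lex}, if $\delta$ is small, every optimal coupling maximizes $(C_0,C_1,C_2,C_3)$ in the lexicographic order. There are finitely many admissible families, so one value of $\delta$ serves for all of them. We examine the four terms in turn.
\begin{enumerate}
\item[(a)] For each $a$, the variables $U_{i,a}$ with $a\in A_i$ have the same second moment, and the others vanish. By the Cauchy--Schwarz inequality, $C_0$ is maximal if the former coincide for every $a$.

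\item[(b)] The variables $\iota_i$ and $\iota(\ell)$ have the same law. Hence $C_1$ attains its Cauchy--Schwarz bound if and only if they all coincide almost surely.

\item[(c)] Assume that they coincide. Then $n'_0z_a(\ell)+\sum_in_iz_{i,a}=n'_0Z_a(\ell)$, where
\[
Z_a(j,s)=z_a(j,s),\qquad Z_a[j,l]=z_a[j,l]-\xi\,e_{a,j,l}.
\]
Among such couplings, $C_2$ is bounded by the value it takes when each pair $(Z_a(\ell),r_a)$ is monotonically coupled. It attains this bound only in that case.

\item[(d)] The term $C_3$ is at most $2\sum_{a,i}n'_an_i\,\EE|U_{i,a}|$. Equality holds if and only if $U_{i,a}=D^{-1/2}(-1)^{r_a}$ almost surely on $\{\iota_i=0\}$, for all $i\in S$ and $a\in A_i$.
\end{enumerate}

We now compute the monotone coupling in (c). By the choice of $\Lambda$, all values of $Z_a$ on labels with first index $j$ lie below all those with first index $j+1$. The main labels with first index $j$ have distinct values in $(j\Lambda,j\Lambda+1)$, increasing in $s$. The value at $[j,l]$ is at most $j\Lambda-1$ if $e_{a,j,l}=1$ and $l\leq l_0$, and is at least $j\Lambda+1$ otherwise. In a monotone coupling, the main label $\ell=(j,s)$ is therefore matched with its rank
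\[
r_a=(j-1)(2L+K)+\sum_{l\leq l_0}e_{a,j,l}+s .
\]
By~\eqref{eq:parity}, the vector $\sigma(\ell)=((-1)^{r_a})_{a\in[D]}$ equals $(-1)^{(j-1)K+s}\sigma^{l_0,j}$. Conditionally on $\ell$ being a main label, it thus has law $\lambda_S$.

The four conditions can be met together. Take $\ell$ uniform, and let $r_a$ be its rank for $Z_a$, with ties broken in a fixed way. If $\ell$ is auxiliary, place each $\rho_i$ at its atom labelled $\ell$. If $\ell$ is main, take $\iota_i=0$, $z_i=0$ and $U_i=D^{-1/2}(\sigma_a(\ell)\one_{a\in A_i})_a$. This has the right marginals, because $\lambda_S$ and $\lambda$ agree on $A_i$ for $i\in S$.

Consequently, every lexicographic maximizer attains all four bounds, and so satisfies the equality conditions in (b), (c) and (d). On the event that $\ell$ is main, which has probability $1-\tau$, its weighted mean is
\[
D^{-1/2}\big(\hat p_a\sigma_a(\ell)\big)_a+O(\delta).
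\]
On the complementary event it is $O(\delta)$. Since $\nu_{\hat p,S}$ is supported in the unit ball, every barycenter lies within $\sqrt\tau+O(\delta)$ of $\nu_{\hat p,S}$. This is at most $\zeta$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:marg} with $h=\lfloor d^{1/12}\rfloor$, and set $N=\lfloor M/2\rfloor$. For large $d$ we have
\[
D=O(d^{5/12}),\qquad 2D+1\leq d,\qquad N\geq\exp\big((\log d)^k\big).
\]
Apply Proposition~\ref{prop:sel} with $\zeta=c^2/2000$, and view $\RR^{2D+1}$ as a subspace of $\RR^d$. By Lemma~\ref{lem:known}(i), this does not change the barycenters. Set
\[
\PP^1=\frac1{2M}\sum_{i=1}^M\delta_{\rho_i}+\frac1{2(D+1)}\sum_{a=0}^D\delta_{\kappa_a}.
\]
For measures on the ball of radius $2$, the function $W_2^2$ is $8$-Lipschitz in each argument. In particular, $|F_{\PP^1}-F_{\PP^0}|\leq8\zeta$ on these measures. For an admissible family we have $|S|\leq M/2$. By Propositions~\ref{prop:risk} and~\ref{prop:sel}, every barycenter $\hat\mu$ of~\eqref{eq:emp} thus satisfies
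\[
\mathcal E_{\PP^1}(\hat\mu)\geq\frac{c^2}{32}-24\zeta>\frac{c^2}{64}.
\]
Dilate all the measures by a factor $1/2$. They are now supported in $B$, and the excess risk is strictly larger than $\varepsilon=c^2/256$.

Next, approximate each of the $M+D+1$ measures in $W_2$ by a sequence of measures with smooth positive densities on $B$. The functionals $F$ of the approximating populations converge uniformly on $\mathcal W_2(B)$. We claim that, far enough along the sequence, the excess risk still exceeds $\varepsilon$ for every admissible family. If not, one admissible family would fail along a subsequence, as there are finitely many. By Lemma~\ref{lem:known}(ii), a further subsequence of the corresponding barycenters would converge to a barycenter for the limit measures. Its excess risk would be at most $\varepsilon$, a contradiction. Let $\PP$ be one of these approximating populations. Its barycenter and its empirical barycenters are unique by Lemma~\ref{lem:known}(iii).

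Finally, let $d\leq n\leq N$. The counts of a sample of size $n$ form an admissible family unless one of the $D+1$ measures of weight $1/(2D+2)$ is never drawn. For large $d$, this has probability at most
\[
(D+1)\exp\left(-\frac d{2D+2}\right)\leq e^{-\sqrt d}.
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:md}]
Let $Y\subset B$ be a $1/n$-net of $B$ with $|Y|\leq(3n)^d$. We define measures $\nu_1,\dots,\nu_n$ on $Y$ recursively. Given $\nu_j$ and the observation $\mu_j$, choose measurably a Kantorovich potential $\varphi_j:Y\to[0,4]$ for the transport of $\nu_j$ to $\mu_j$. For every $\nu$ on $Y$, duality gives
\[
W_2^2(\nu_j,\mu_j)-W_2^2(\nu,\mu_j)\leq\int\varphi_j\,d(\nu_j-\nu).
\]
Take $\nu_j(y)$ proportional to $\exp(-\theta\sum_{l<j}\varphi_l(y))$, with $\theta=\sqrt{\log|Y|/(2n)}$. The regret bound for exponential weights~\cite[Theorem 2.2]{CBL} states that
\[
\sum_{j=1}^n\int\varphi_j\,d(\nu_j-\nu)\leq4\sqrt{(n/2)\log|Y|}.
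\]
The measure $\nu_j$ is independent of $\mu_j$, and $F_\PP$ is convex. Hence $\tilde\mu_n=\frac1n\sum_j\nu_j$ satisfies
\[
\EE F_\PP(\tilde\mu_n)\leq F_\PP(\nu)+\sqrt{8d\log(3n)/n}.
\]
Rounding a barycenter of $\PP$ to $Y$ gives a measure $\nu$ with $\mathcal E_\PP(\nu)\leq4/n$, and the result follows.
\end{proof}

\section{Technical Lemmas}\label{s:lemma}

The first two statements are quoted from the literature.

\begin{lemma}[Barycenters in $\RR^d$]\label{lem:known}
Let $\mu_1,\dots,\mu_s$ be probability measures on $\RR^d$ with finite second moments, and let $w_1,\dots,w_s$ be positive weights with sum $1$.
\begin{enumerate}
\item[(i)] The barycenters of $\sum_tw_t\delta_{\mu_t}$ are the laws of $\sum_tw_tX_t$, where $(X_t)$ ranges over the couplings of the $\mu_t$ that maximize $\EE|\sum_tw_tX_t|^2$ \emph{(\cite{AC} and \cite[Theorem 8]{LGL})}.
\item[(ii)] Suppose that $W_2(\mu_t^j,\mu_t)\to0$ for each $t$, and let $\bar\mu^j$ be a barycenter of $\sum_tw_t\delta_{\mu_t^j}$. Then $(\bar\mu^j)_j$ is precompact for $W_2$, and all its limit points are barycenters of $\sum_tw_t\delta_{\mu_t}$ \emph{(\cite[Theorem 3]{LGL})}.
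\item[(iii)] If one of the $\mu_t$ has a density, the barycenter is unique \emph{(\cite{AC})}.
\end{enumerate}
\end{lemma}

\begin{lemma}[Matching vectors, Grolmusz \cite{Gr}]\label{lem:grol}
Let $m$ have $r\geq2$ distinct prime divisors. There is $c_m>0$ such that, for every large $h$, there exist
\[
M\geq\exp\left(c_m\frac{(\log h)^r}{(\log\log h)^{r-1}}\right)
\]
and vectors $u_1,v_1,\dots,u_M,v_M\in\ZZ_m^h$ for which $\langle u_i,v_j\rangle=0$ in $\ZZ_m$ if and only if $i=j$.
\end{lemma}

In~\cite{Gr}, $u_i=v_i$ are the indicator vectors of subsets of $[h]$ whose sizes are divisible by $m$ and whose pairwise intersections have sizes not divisible by $m$.

\begin{lemma}[Entropy gap]\label{lem:gap}
Let $m\geq2$ be even and $q$ prime. For $y\in\FF_q$, let $Z_y$ be the number of zero coordinates of a vector drawn uniformly from $\{x\in\FF_q^m;\sum_tx_t=y\}$. Then $\EE H_2(Z_y/m)$ takes the same value $\eta_1$ for all $y\neq0$, and its value $\eta_0$ at $y=0$ satisfies $\eta_0<\eta_1$.
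\end{lemma}

\begin{proof}
By induction on $j$, the number of $j$-tuples of nonzero elements of $\FF_q$ with sum $y$ is
\[
\frac{(q-1)^j-(-1)^j}q+(-1)^j\one_{y=0}.
\]
This proves the first assertion. It also gives
\[
\eta_0-\eta_1=q^{1-m}\sum_{z=0}^m\binom mz(-1)^{m-z}H_2(z/m).
\]
The sum is a finite difference of order $m$ of a function that is continuous on $[0,1]$ and smooth on $(0,1)$. It therefore equals $m^{-m}H_2^{(m)}(x)$ for some $x\in(0,1)$. Since $m$ is even,
\[
H_2^{(m)}(x)=-\frac{(m-2)!}{\log2}\left(x^{1-m}+(1-x)^{1-m}\right)<0 .
\]
\end{proof}

\begin{lemma}[Products of commuting averages]\label{lem:avg}
Let $G$ be a finite abelian group, and let $G^T$ act on a finite set. For a subgroup $U$ of $G$, let $\Pi_U$ be the operator that averages functions over the action of $U^T$. For any subgroups $U_1,\dots,U_s$ with $s\leq M$,
\[
\Big\|\prod_{j=1}^s(I-\Pi_{U_j})\Big\|_{\infty\to\infty}\leq(M+1)^{\log_2|G|}.
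\]
\end{lemma}

\begin{proof}
The operators are contractions for the supremum norm, and $\Pi_U\Pi_{U'}=\Pi_{U+U'}$. We show by induction on the index $[G:U]$ that, for all such families,
\[
\Big\|\Pi_U\prod_{j=1}^s(I-\Pi_{U_j})\Big\|_{\infty\to\infty}\leq(M+1)^{\log_2[G:U]}.
\]
The lemma is the case $U=\{0\}$.

The bound is clear if $s=0$. If some $U_j$ is contained in $U$, the operator vanishes. These two cases cover $U=G$. In the remaining case, each $U+U_j$ has index at most $[G:U]/2$, and
\[
\Pi_U\prod_{j=1}^s(I-\Pi_{U_j})=\Pi_U-\sum_{j=1}^s\Pi_{U+U_j}\prod_{l<j}(I-\Pi_{U_l}).
\]
By induction, the norm is at most $1+M(M+1)^{\log_2[G:U]-1}\leq(M+1)^{\log_2[G:U]}$.
\end{proof}

\begin{lemma}[Lexicographic maximizers]\label{lem:lex}
Let $C_0,\dots,C_3$ be affine functions on a compact polytope. For all small $\delta>0$, every maximizer of $C_0+\delta^2C_1+\delta^4C_2+\delta^5C_3$ maximizes $(C_0,C_1,C_2,C_3)$ in the lexicographic order.
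\end{lemma}

\begin{proof}
The lexicographic maximum is attained on a face, hence at a vertex. There are finitely many vertices. For small $\delta$, each vertex outside this face therefore has a strictly smaller objective than the vertices of the face. Every maximizer is a convex combination of maximizing vertices, so it lies in the face.
\end{proof}

\end{document}
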